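\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\title{\bf The Complexity of the Isomorphism Problem for Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{{\bf Proof:\ }}{\hfill$\square$\vspace{.2in}}
\newcommand{\gp}[1]{\langle #1\rangle}

\begin{document}
\maketitle

\noindent {\bf Abstract:} The isomorphism problem for finitely generated Coxeter groups is shown to be PSPACE-complete. It is PSPACE-complete already for chordal, virtually free Coxeter groups whose Coxeter matrices have off-diagonal entries in $\{2,3,\infty\}$. For every set of at least two allowed entries, the problem is PSPACE-complete or equivalent to graph isomorphism, and we determine which. As an application, we construct isomorphic Coxeter groups whose diagrams are exponentially many twists apart.

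\section{Introduction}

The isomorphism problem for Coxeter groups asks for an algorithm that reads two finite Coxeter matrices and reports whether the groups they present are isomorphic. Ratcliffe and Tschantz \cite{RT} treated chordal Coxeter groups, using the diagram twists of Brady, McCammond, M\"uhlherr, and Neumann \cite{BMMN} together with a new move, the cross-eyed twist. Howlett and M\"uhlherr \cite{HM} and Marquis and M\"uhlherr \cite{MM} reduced the general problem to the twist conjecture of \cite{Mu}. After a series of partial results, including \cite{MW} and \cite{CP}, Fioravanti \cite{Fi} proved that conjecture in August 2026. The problem is therefore decidable. To our knowledge, its complexity has not been determined, even for chordal groups.

In this paper, we prove that the isomorphism problem for finitely generated Coxeter groups is PSPACE-complete. Thus it can be solved in polynomial space, and every problem solvable in polynomial space reduces to it. Hardness holds already for chordal, virtually free Coxeter groups. In particular, unless ${\rm NP}={\rm PSPACE}$, isomorphism of Coxeter groups has no short certificates that can be checked in polynomial time. We also find the complexity when the off-diagonal entries of the matrices are confined to a set $\Lambda$ with at least two elements. The problem is PSPACE-complete if $\Lambda$ contains $2$, $\infty$, and an odd integer, and it is equivalent to graph isomorphism otherwise. As an application, we construct two diagrams of rank $4n+2$ for the same group that are at least $2^{n-1}$ elementary twists apart.

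The lower bound comes from comparing Deodhar's moves \cite{De} for conjugating visual subgroups with the sliding token puzzle of Hearn and Demaine \cite{HD}. It does not depend on the twist conjecture. The upper bound uses the main theorems of the preprints \cite{HM} and \cite{Fi}, and it requires an explicit rule for the effect of an angle deformation on a diagram. The existence of these deformations is due to Marquis and M\"uhlherr \cite{MM}. We give a short construction that yields the rule, following the star decomposition method of \cite{RT}. S\'enizergues and Wei{\ss} \cite{SW} obtained a PSPACE upper bound for virtually free groups given as finite extensions of free groups. Their input can be exponentially longer than a Coxeter matrix.

Section 2 collects the results that we quote. In \S 3, we find conditions satisfied by every edge whose angle can be deformed. In \S 4, we construct the deformations. In \S 5, we describe isomorphism by moves on diagrams and deduce the upper bound. In \S 6, we prove the complexity theorem, and in \S 7, the dichotomy theorem. The examples are in \S 8.

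\section{Preliminaries}

All Coxeter systems $(W,S)$ have finite rank. The order of $st$ is $m(s,t)$, the set of reflections is $S^W$, and conjugation by $g$ is $g_\ast$. We refer to \cite{Da} for standard facts on Coxeter groups and to \cite{Se} for groups acting on trees. Matrix entries are written in binary, and all reductions are polynomial time many-one reductions.

The {\it P-diagram} $\Gamma=\Gamma(W,S)$ has vertex set $S$ and an edge $\{s,t\}$ labeled $m(s,t)$ whenever $1<m(s,t)<\infty$. The words adjacent, connected, and component refer to $\Gamma$. The system is {\it chordal} if $\Gamma$ has no chordless cycle of length greater than three. For $L\subset S$, let $N(L)$ be the set of vertices outside $L$ with a neighbor in $L$.

Let $A\subset S$. The subgroup $\gp{A}$ is called {\it visual}. The set $A$ is a {\it simplex} if its elements are pairwise adjacent, {\it spherical} if $\gp{A}$ is finite, and {\it irreducible} if it is nonempty and cannot be partitioned into two nonempty subsets that commute with each other. The maximal irreducible subsets of $A$ are its {\it factors}. The set of elements of $S-A$ that commute with all of $A$ is $A^\perp$. As in \cite{RT}, we write ${\bf D}_2(k)$, ${\bf G}_3$, ${\bf G}_4$ for the types often denoted $I_2(k)$, $H_3$, $H_4$, and we call the two commuting elements of a set of type ${\bf G}_3$ its {\it eyes}.

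Let $J\subset S$ be irreducible and spherical, with longest element $\ell_J$, and let $L$ be a union of components of $\Gamma-(J\cup J^\perp)$. Replacing $L$ by $\ell_JL\ell_J$ gives another set of Coxeter generators \cite{BMMN}. This operation is an {\it elementary twist}. In the diagram, it replaces each edge $\{v,j\}$, with $v\in L$ and $j\in J$, by an edge $\{v,\ell_Jj\ell_J\}$ with the same label. Twisting the complementary union of components gives an isomorphic diagram.

Let $a\in S$, and let $B$ be the factor of $\{a\}\cup N(\{a\})$ containing $a$. Suppose, for some $q\geq1$, that $B$ has type ${\bf D}_2(4q+2)$, or that $B$ has type ${\bf C}_{2q+1}$ and $B-\{a\}$ has type ${\bf A}_{2q}$. Let $b$ be the element of $B$ that does not commute with $a$. Replacing $a$ by $aba$ and $\ell_B$ gives another set of Coxeter generators, called a {\it blow-up}; see \cite{MRT} or Theorems 10.1 and 10.2 of \cite{RT}. The new vertices are adjacent to each other and to the former neighbors of $a$, and to nothing else. The edges at $\ell_B$ have label 2, while $m(aba,b)=m(a,b)/2$ and $m(aba,c)=m(b,c)$ for the other former neighbors $c$ of $a$.

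A system with no blow-up is {\it expanded}. A blow-up lowers the number of edges with an even label greater than 2. Hence an expanded diagram for $W$ can be computed in polynomial time.

\begin{theorem}
{\rm (Howlett and M\"uhlherr \cite{HM}; see \cite{RT}, Theorem 10.3, and \cite{Mu}, \S 4)}
Let $(W,S)$ and $(W,R)$ be expanded. Then some automorphism of $W$ maps $S$ into $R^W$.
\end{theorem}

Let $S$ and $R$ be sets of Coxeter generators of $W$ with $S\subset R^W$. An edge of $\Gamma(W,S)$ is {\it sharp} with respect to $R$ if it is conjugate to a subset of $R$.

\begin{theorem}
{\rm (Fioravanti \cite{Fi}, main theorem)}
If $S\subset R^W$ and every edge of $\Gamma(W,S)$ is sharp with respect to $R$, then finitely many elementary twists transform $S$ into a conjugate of $R$.
\end{theorem}

\begin{lemma}
Suppose $S\subset R^W$, and let $J$ be an edge of $\Gamma(W,S)$. Then $S^W=R^W$, and $\gp{J}$ is conjugate to $\gp{J'}$ for an edge $J'$ of $\Gamma(W,R)$. If $J$ is not sharp, then its label is at least 5, and every irreducible simplex properly containing $J$ has type ${\bf G}_3$ or ${\bf G}_4$.
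\end{lemma}
\begin{proof}
The first two assertions are Lemma 3.7 of \cite{BMMN} and Lemma 5.1 of \cite{Mu}. If the label is 2, then $J$ is the set of all reflections in $\gp{J}$, and so $J$ is sharp. For larger labels, Lemma 7.6 of \cite{RT} shows that $J$ is sharp unless $J$ and all maximal irreducible simplices containing it have types among ${\bf G}_3$, ${\bf G}_4$, and ${\bf D}_2(k)$ with $k\geq5$.
\end{proof}

In each of the types ${\bf D}_2(5)$, ${\bf G}_3$, ${\bf G}_4$, the inner automorphisms have index two among the reflection preserving automorphisms \cite{Fr}. We call the reflection preserving automorphisms that are not inner {\it exotic}. The next lemma is implicit in \S 4 of \cite{RT}.

\begin{lemma}
Let $A$ have type ${\bf G}_3$ or ${\bf G}_4$, and let $J$ be its edge labeled 5. For each irreducible $B$ with $J\subset B\subset A$, let $\beta_B$ be an exotic automorphism of $\gp{B}$. Let $P\subset A$. Up to conjugation in $\gp{A}$, the restriction of $\beta_A$ to $P$ is
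\begin{enumerate}
\item $\beta_B$ on the factor $B$ of $P$ containing $J$ and the identity on $P-B$, if $J\subset P$;
\item the transposition of $P$, if $A$ has type ${\bf G}_3$ and $P$ is its pair of eyes;
\item the identity in all other cases.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $A=\{r,s,t\}$ or $\{r,s,t,u\}$, with $m(r,s)=5$ and $m(s,t)=m(t,u)=3$. With suitable signs, the roots of the reflections in $\beta_A(A)$ have either the Gram matrix of the simple roots or its image under $\sqrt5\mapsto-\sqrt5$. In the first case they would form a simple system, and $\beta_A$ would be inner. So $\beta_A$ carries the geometric representation to its Galois conjugate.

The conjugates of visual subgroups are the pointwise stabilizers of intersections of reflecting hyperplanes, and these subgroups are the same for both representations. Hence $\beta_A\gp{P}$ is conjugate to a visual subgroup. Visual subgroups of $\gp{A}$ of equal order are conjugate, so we may assume that $\beta_A\gp{P}=\gp{P}$.

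If $P$ is not a commuting pair, its factors have distinct types, so $\beta_A$ preserves the subgroup generated by each factor. On a factor containing $J$ it is exotic, since it changes the trace of $rs$. On a factor of type ${\bf A}_1$, ${\bf A}_2$, or ${\bf A}_3$ it is inner. A commuting pair in ${\bf G}_4$ lies in a subset of type ${\bf A}_1\times{\bf A}_2$ or ${\bf A}_3$, for which (3) has just been proved. Finally, (2) holds because $r\mapsto t$, $t\mapsto r$, $s\mapsto strsrts$ is an exotic automorphism in type ${\bf G}_3$; see \S 11 of \cite{RT}.
\end{proof}

\section{Deformable Edges}

For a simplex $A$, let $A^+$ be the set of all $v\in S$ such that $A\cup\{v\}$ is a simplex. An {\it $A$-branch} is a component of $\Gamma-A^+$. An edge $J$ with label at least 5 is {\it deformable} if
\begin{enumerate}
\item[(D1)] every irreducible simplex properly containing $J$ has type ${\bf G}_3$ or ${\bf G}_4$, and
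\item[(D2)] $A\not\subset N(L)$ for every irreducible simplex $A\supset J$ and every $A$-branch $L$.
\end{enumerate}
Condition (D2) is modeled on the flexibility condition of \cite{MM}. The proof below uses chains of intersecting walls, in the manner of \cite{MW} and \cite{CP}.

Let $\epsilon_s$, for $s\in S$, be the simple roots of $(W,S)$. Call a reflection in $\gp{A}$ {\it full} if it has a root $\sum_{a\in A}c_a\epsilon_a$ with every $c_a\geq1$.

\begin{lemma}
If $A$ is a simplex, $w\in\gp{A}$ is a full reflection, and $v\in S-A^+$, then $vw$ has infinite order.
\end{lemma}
\begin{proof}
The inner product of $\epsilon_v$ with $\epsilon_a$ is at most 0 for all $a\in A$, and is $-1$ for some $a\in A$. So its inner product with the root of $w$ is at most $-1$.
\end{proof}

\begin{theorem}
{\rm (The Deformable Edge Theorem)}
Let $S$ and $R$ be sets of Coxeter generators of $W$ with $S\subset R^W$. Every edge $J$ of $\Gamma(W,S)$ that is not sharp with respect to $R$ is deformable.
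\end{theorem}
\begin{proof}
Let $J=\{r,s\}$ have label $k$. By Lemma 2.3, $k\geq5$ and (D1) holds. After conjugating $R$, we have $\gp{J}=\gp{J'}$ for an edge $J'\subset R$.

Let $U$ be the interior of the Tits cone of $(W,R)$. The {\it wall} $H_w$ of a reflection $w$ is its fixed set in $U$. Walls are convex, and $H_w$ meets $H_{w'}$ if and only if $ww'$ has finite order. Call the $k-2$ reflections in $\gp{J}$ other than $r,s$ {\it extra}. Supposing that (D2) fails, we shall find a connected subset of $U$ that meets $H_r$ and $H_s$ but no wall of an extra reflection.

This gives a contradiction. Project the subset to the plane on which $\gp{J'}$ acts as a dihedral group. Its image lies in one component of the complement of the $k-2$ extra mirrors. This component meets the mirrors of $r$ and $s$, so these two mirrors bound a chamber of the dihedral group. Then $J$ is conjugate to $J'$.

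Let $A\supset J$ be an irreducible simplex and $L$ an $A$-branch with $A\subset N(L)$. Put $\Omega=\bigcup_{v\in L}H_v$. This set is connected and meets $H_a$ for every $a\in A$. By Lemma 3.1, it misses the walls of the full reflections in $\gp{A}$. The positive root of an extra reflection is $\gamma=b\epsilon_r+c\epsilon_s$ with $b,c\geq1$, since both coefficients have the form $\sin(j\pi/k)/\sin(\pi/k)$ with $0<j<k$. So if $A=J$, then $\Omega$ is the required set.

In the other cases $k=5$. Put $\tau=2\cos(\pi/5)$, name the elements of $A$ as in Lemma 2.4, and write roots by their coefficients in that order. Note that $g\Omega$ meets $ga\Omega$ for all $g\in W$ and $a\in A$.

If $A=\{r,s,t\}$, take the connected set $t\Omega\cup ts\Omega$. It meets $tH_r=H_r$ and $tsH_t=H_s$. The roots
$$t\gamma=(b,c,c),\qquad st\gamma=(b,\tau b,c)$$
belong to full reflections, so the set misses the wall of the extra reflection with root $\gamma$.

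If $A=\{r,s,t,u\}$, take the connected set $tu\Omega\cup tus\Omega\cup tust\Omega$. It meets $tuH_r=H_r$ and $tustH_u=H_s$. It misses the extra walls because
$$ut\gamma=(b,c,c,c),\quad sut\gamma=(b,\tau b,c,c),\quad tsut\gamma=(b,\tau b,\tau b,c)$$
are roots of full reflections.
\end{proof}

\section{The Angle Deformation Theorem}

In this section, $J$ is a deformable edge, $S_0=J^+$, and ${\cal B}$ is the set of irreducible simplices containing $J$. If $A\in{\cal B}$ and $v\in A^+-A$, then either $v\in A^\perp$ or $A\cup\{v\}\in{\cal B}$. A set $P=A\cup Y$ with $A\in{\cal B}$ and $Y\subset A^\perp$ is called {\it standard}, and $A$ is its {\it head}. Standard sets lie in $S_0$. Every simplex containing $J$ is standard, and so is every subset of a standard set that contains $J$.

\begin{lemma}
If $M$ is a $J$-branch, then $P_M=J\cup N(M)$ is standard.
\end{lemma}
\begin{proof}
Let $A$ be maximal among the members of ${\cal B}$ contained in $P_M$. Then $P_M\cap A^+\subset A\cup A^\perp$. Suppose $v\in P_M-A^+$. The set $M\cup\{v\}$ is connected and misses $A^+$, so it lies in an $A$-branch $L$. Now $J\subset N(L)$, since $v\in J^+$, and $A-J\subset N(L)$, since $A-J\subset N(M)$. This contradicts (D2).
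\end{proof}

Call a $J$-branch $M$ {\it crossed} if the head $A$ of $P_M$ has type ${\bf G}_3$ and $A\cap N(M)$ is its pair of eyes. The {\it cross-eyed twist} of $\Gamma$ along $J$ is obtained by interchanging, for every crossed branch $M$, these two eyes in all edges that join them to $M$. Each edge keeps its label. The diagram is unchanged unless $J$ has label 5.

In the July 2006 version of \cite{RT}, the eyes are interchanged only if the head is a maximal irreducible simplex of $S$. That restriction has to be dropped, even for chordal systems. For example, let $\{r,s,t,u\}$ have type ${\bf G}_4$ as in Lemma 2.4. Join a vertex $y$ to $r,s,t$ by edges labeled 2, and join a vertex $x$ to $r,t,y$ by edges labeled $4,2,2$. No elementary twist changes the isomorphism type of this diagram, and $\{r,s,t\}$ is not a maximal irreducible simplex. But $\{r,s\}$ is deformable and $\{x\}$ is crossed. By Theorem 4.4 below, exchanging the labels of $\{x,r\}$ and $\{x,t\}$ gives a different diagram for the same group. We therefore do not quote the deformation theorems of \cite{RT}.

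Let $A=J\cup\{t,u\}\in{\cal B}$ have type ${\bf G}_4$, with $J\cup\{t\}$ of type ${\bf G}_3$. Then $A^+=A\cup A^\perp$ is standard. Let $D'$ be the set of elements of $S_0$ that lie in $A$-branches $L$ with $u\in N(L)$, and let $D''=S_0-(A^+\cup D')$. We call
$$A^+,\qquad (A^+-\{t\})\cup D',\qquad (A^+-\{u\})\cup D''$$
the three {\it $A$-parts} of $S_0$. Each contains $J$.

If an $A$-branch $L$ meets $S_0$, then $J\subset N(L)$, so $N(L)$ omits $t$ or $u$ by (D2). Hence $S_0\cap(L\cup N(L))$ lies in the second part if $L$ meets $D'$, in the third part if $L$ meets $D''$, and in the first part if $L$ misses $S_0$. In particular, the neighbors in $S_0$ of $D'$ lie in the second part, and those of $D''$ lie in the third.

A standard set is {\it unsplit} if it lies in an $A$-part for every $A\in{\cal B}$ of type ${\bf G}_4$. Standard subsets of unsplit sets are unsplit.

\begin{lemma}
The following sets are unsplit: the sets $P_M$, the simplices containing $J$, and the sets $B^+$ with $B\in{\cal B}$ of type ${\bf G}_4$.
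\end{lemma}
\begin{proof}
Fix $A\in{\cal B}$ of type ${\bf G}_4$. It suffices to place each set in $A^+$ or in $J\cup L\cup N(L)$ for an $A$-branch $L$. For $P_M$, take the $A$-branch containing $M$. For a simplex with a vertex $v\notin A^+$, take the $A$-branch containing $v$. If $B\neq A$, then $B$ has a vertex $v\notin A^+$, since an irreducible subset of $A^+$ containing $J$ lies in $A$. All other elements of $B^+$ are adjacent to $v$, and we again take the $A$-branch containing $v$.
\end{proof}

Let $\beta_J$ be an automorphism of $\gp{J}$ that is not inner and preserves the conjugacy class in $\gp{J}$ of each element of $J$. For each $A\in{\cal B}-\{J\}$, choose an exotic automorphism $\beta_A$ of $\gp{A}$. By Lemma 2.4, we may choose $\beta_A$ to extend $\beta_J$ when $A$ has type ${\bf G}_3$. For a standard set $P$ with head $A$, let $\beta_P$ be the automorphism of $\gp{P}$ that is $\beta_A$ on $A$ and the identity on $P-A$. If $Q\subset P$ is also standard, Lemma 2.4 shows that $\beta_P$ agrees with $\beta_Q$ on $Q$ up to conjugation in $\gp{P}$.

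\begin{lemma}
If $J\subset X\subset S_0$, then $\gp{X}$ has an automorphism $\alpha$ that agrees with $\beta_P$, up to conjugation in $\gp{X}$, on every unsplit set $P\subset X$.
\end{lemma}
\begin{proof}
Finitely generated linear groups are Hopfian, so it is enough to find a surjective endomorphism with this property. We use induction on $|X|$.

Suppose first that $X$ contains no member of ${\cal B}$ of type ${\bf G}_4$. Define $\alpha$ to be $\beta_J$ on $J$ and the identity on $X\cap J^\perp$. For each remaining $t\in X$, the set $J\cup\{t\}$ has type ${\bf G}_3$, and we put $\alpha(t)=\beta_{J\cup\{t\}}(t)$. Then $\alpha=\beta_P$ on every standard $P\subset X$. Every vertex and edge of $X$ lies in such a set, so $\alpha$ defines a surjective endomorphism.

Now suppose $X$ contains some $A\in{\cal B}$ of type ${\bf G}_4$. Let $X_0,X_1,X_2$ be the intersections of $X$ with the three $A$-parts, and put $Q_i=X_0\cap X_i$ for $i=1,2$. Then
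$$\gp{X}=\gp{X_1}\ast_{\gp{Q_1}}\gp{X_0}\ast_{\gp{Q_2}}\gp{X_2}.$$
The sets $X_1,X_2$ are smaller than $X$, so the induction hypothesis gives automorphisms $\alpha_i$ of $\gp{X_i}$. The sets $X_0,Q_1,Q_2$ are unsplit by Lemma 4.2. Hence $\alpha_i$ and $\beta_{X_0}$ agree with $\beta_{Q_i}$ on $Q_i$ up to conjugation in $\gp{X_i}$ and $\gp{X_0}$, respectively. So there are $g_i\in\gp{X_i}$ and $h_i\in\gp{X_0}$ with $(h_ig_i)_\ast\alpha_i=\beta_{X_0}$ on $Q_i$.

Define $\alpha$ to be $\beta_{X_0}$ on $\gp{X_0}$ and $(h_ig_i)_\ast\alpha_i$ on $\gp{X_i}$. Its image contains $\gp{X_0}$ and $h_i\gp{X_i}h_i^{-1}$, so it is surjective. Every unsplit $P\subset X$ lies in $X_0$, $X_1$, or $X_2$, and so $\alpha$ has the required property.
\end{proof}

\begin{theorem}
{\rm (The Angle Deformation Theorem)}
Let $J$ be a deformable edge of $\Gamma(W,S)$, and let $\beta_J$ be as above. Then $W$ has a set of Coxeter generators $S_\ast\subset S^W$ whose P-diagram is isomorphic to the cross-eyed twist of $\Gamma(W,S)$ along $J$. There is a bijection from the edges of $\Gamma(W,S)$ to those of $\Gamma(W,S_\ast)$ that takes $J$ to a conjugate of $\beta_J(J)$ and every other edge to a conjugate of itself.
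\end{theorem}
\begin{proof}
Let $\alpha$ be given by Lemma 4.3 with $X=S_0$. Let $M$ be a $J$-branch. Let $\pi_M$ be the permutation of $N(M)$ that transposes the eyes if $M$ is crossed and is the identity otherwise. The set $P_M$ is unsplit, and $J\not\subset N(M)$ by (D2). By Lemma 2.4, or by the hypothesis on $\beta_J$ if the head of $P_M$ is $J$, there is $g_M\in\gp{S_0}$ with
$$\alpha(v)=g_M\pi_M(v)g_M^{-1}\quad\hbox{for all } v\in N(M).$$

The group $W$ is the fundamental group of a star of groups with center $\gp{S_0}$, leaves $\gp{M\cup N(M)}$, and edge groups $\gp{N(M)}$. Since $g_M\in\gp{S_0}$, conjugating each leaf and its edge group by $g_M$ gives another such decomposition. The center has Coxeter generators $\alpha(S_0)$, and the new leaf has Coxeter generators $g_M(M\cup N(M))g_M^{-1}$. Both sets contain the Coxeter generators $\alpha(N(M))=g_MN(M)g_M^{-1}$ of the new edge group. Therefore
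$$S_\ast=\alpha(S_0)\cup\bigcup_M g_MMg_M^{-1}$$
is a set of Coxeter generators of $W$. Its edges are the sets $\alpha(K)$ for edges $K\subset S_0$, and the sets $g_MKg_M^{-1}$ for edges $K$ that meet $M$. An edge $\{x,v\}$ with $x\in M$ and $v\in N(M)$ becomes $\{g_Mxg_M^{-1},\alpha(\pi_M(v))\}$. Thus the new diagram is the cross-eyed twist.

Finally, let $K$ be a vertex or edge of $S_0$. The simplex $J\cup K$ is unsplit, so $\alpha(K)$ is conjugate to $\beta_{J\cup K}(K)$. If $K\neq J$, this set is conjugate to $K$ by Lemma 2.4 and the hypothesis on $\beta_J$. The remaining assertions follow.
\end{proof}

\section{The Isomorphism Theorem}

We now obtain the analogue of Theorem 10.4 of \cite{RT} for all Coxeter groups.

\begin{theorem}
{\rm (The Isomorphism Theorem)}
Let $(W,S)$ and $(W',R)$ be expanded Coxeter systems. Then $W\cong W'$ if and only if a finite sequence of elementary twists and cross-eyed twists along deformable edges transforms $\Gamma(W,S)$ into a diagram isomorphic to $\Gamma(W',R)$.
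\end{theorem}
\begin{proof}
Elementary twists preserve the group. So do cross-eyed twists, by Theorem 4.4, since an edge labeled 5 has an exotic automorphism.

Conversely, suppose $W\cong W'$. By Theorem 2.1, we may assume that $W=W'$ and $S\subset R^W$. Suppose an edge $J$ is not sharp with respect to $R$. Then $J$ is deformable by Theorem 3.2. By Lemma 2.3, a conjugate $J''$ of an edge of $\Gamma(W,R)$ generates the dihedral group $\gp{J}$. If the label is even, the two elements of $J''$ lie in different classes of reflections of $\gp{J}$. So for either parity, $J''=\beta_J(J)$ for an automorphism $\beta_J$ of $\gp{J}$ that preserves the class of each element of $J$. It is not inner, since $J$ is not sharp.

Theorem 4.4 now replaces $S$ by a set $S_\ast\subset R^W$ with one fewer edge that is not sharp, and the diagram changes by a cross-eyed twist. After finitely many such steps all edges are sharp, and Theorem 2.2 applies.
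\end{proof}

\begin{theorem}
The isomorphism problem for Coxeter groups is in {\rm PSPACE}.
\end{theorem}
\begin{proof}
Compute expanded diagrams $\Gamma$ and $\Gamma'$ for the two groups. A nondeterministic machine repeatedly guesses a move of Theorem 5.1, checks that it is allowed, and overwrites $\Gamma$ with the result. It accepts when it guesses an isomorphism $\Gamma\to\Gamma'$. The moves preserve the number of vertices and the multiset of labels, so the stored diagram has polynomial size.

Each move can be checked and performed in polynomial time. For elementary twists, this follows from the classification of finite Coxeter systems. For cross-eyed twists, (D1) need only be checked on sets of at most five vertices, since a larger irreducible simplex containing $J$ includes one with five vertices. Condition (D2) and the crossed branches are then found by computing components of polynomially many graphs. Nondeterministic polynomial space equals PSPACE by Savitch's theorem \cite{Sa}.
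\end{proof}

\section{The Complexity Theorem}

A {\it puzzle} consists of a finite set $E$ and a finite set of {\it rules} $\rho=(e_\rho,e'_\rho,Z_\rho)$, where $e_\rho,e'_\rho$ are distinct elements of $E$ and $Z_\rho\subset E-\{e_\rho,e'_\rho\}$. If $K\subset E$ misses $Z_\rho$ and contains exactly one of $e_\rho,e'_\rho$, then replacing that element by the other is a {\it move}.

Fix a puzzle, an odd integer $q\geq3$, and subsets $K_1,K_2$ of $E$ of the same size $k\leq|E|-2$. Let $\Gamma(K_1,K_2)$ be the P-diagram whose vertices are the elements of $E$, a vertex $x_\rho$ for each rule, and two vertices $y_1,y_2$, and whose edges are as follows.
\begin{enumerate}
\item Any two elements of $E$ are joined by an edge labeled 2.
\item The vertex $x_\rho$ is joined to $e_\rho$ and $e'_\rho$ by edges labeled $q$, and to the other elements of $E-Z_\rho$ by edges labeled 2.
\item The vertex $y_i$ is joined to the elements of $K_i$ by edges labeled 2.
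\end{enumerate}
This diagram is chordal, since $E$ is a simplex and the other vertices are pairwise nonadjacent.

Its Coxeter group $W(K_1,K_2)$ is the fundamental group of a star of groups. The center is $\gp{E}\cong({\mathbb Z}/2)^{|E|}$, the leaves are
$$V_\rho=\gp{\{x_\rho\}\cup(E-Z_\rho)}\quad\hbox{and}\quad F_i=\gp{\{y_i\}\cup K_i},$$
and the edge groups are $\gp{E-Z_\rho}$ and $\gp{K_i}$. If $q=3$, then $\{e_\rho,x_\rho,e'_\rho\}$ has type ${\bf A}_3$, so all vertex groups are finite and $W(K_1,K_2)$ is virtually free. Let $T$ be the Bass--Serre tree. We regard the star as a subtree of $T$, with center $o$ and with $p_i$ the leaf whose group is $F_i$.

\begin{lemma}
The maximal finite subgroups of $W(K_1,K_2)$ that have order $2^{k+1}$ form two conjugacy classes, represented by $F_1$ and $F_2$.
\end{lemma}
\begin{proof}
The edges at $p_i$ have stabilizers of order $2^k$, so $p_i$ is the only point fixed by $F_i$. Every finite subgroup fixes a vertex, so $F_i$ is a maximal finite subgroup. As $p_1,p_2$ lie in different orbits, $F_1$ and $F_2$ are not conjugate.

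Every maximal finite subgroup is conjugate to $\gp{B}$ for a maximal spherical set $B$. If $y_i\in B$, then $\gp{B}=F_i$. If $x_\rho\in B$, then maximality forces $B$ to contain $e_\rho$ or $e'_\rho$, so $q$ divides $|\gp{B}|$. Otherwise $B=E$ and $|\gp{B}|\geq2^{k+2}$.
\end{proof}

\begin{lemma}
Let $v_1,v_2$ be vertices of $T$ in the orbits of $p_1,p_2$, at distance $2d+2$. If a subgroup $D$ of order $2^k$ fixes both, then $K_2$ can be reached from $K_1$ in at most $d$ moves.
\end{lemma}
\begin{proof}
The group $D$ fixes the geodesic from $v_1$ to $v_2$. Let $g_0o,\ldots,g_do$ be the translates of $o$ on this geodesic, in order. Put $D_j=g_j^{-1}Dg_j\subset\gp{E}$. As $\gp{E}$ is abelian, $D_j$ does not depend on the choice of $g_j$. Choosing $g_0$ with $v_1=g_0p_1$ gives $D_0\subset\gp{K_1}$, and so $D_0=\gp{K_1}$. Likewise $D_d=\gp{K_2}$.

Suppose $j<d$ and $D_j=\gp{K}$ with $K\subset E$. We may choose $g_j$ so that the next vertex of the geodesic is $g_jv$ for a leaf $v$ of the star. We may then choose $g_{j+1}=g_jh$ with $h$ in the group $V$ of $v$. Both $D_j$ and $D_{j+1}=h^{-1}D_jh$ lie in the group of the edge from $o$ to $v$.

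If $V=F_i$, then $V$ is abelian and $D_{j+1}=D_j$. If $V=V_\rho$, then $K$ misses $Z_\rho$, and the elements of $K-\{e_\rho,e'_\rho\}$ are central in $V$. Conjugation by $h^{-1}$ takes each element of $K\cap\{e_\rho,e'_\rho\}$ to a reflection in
$$\gp{e_\rho,x_\rho,e'_\rho}\cap\gp{E}=\gp{e_\rho,e'_\rho},$$
hence to $e_\rho$ or $e'_\rho$. So $D_{j+1}=\gp{K'}$, where $K'$ equals $K$ or differs from $K$ by a move. The lemma follows by induction on $j$.
\end{proof}

\begin{lemma}
The groups $W(K_1,K_1)$ and $W(K_1,K_2)$ are isomorphic if and only if $K_2$ can be reached from $K_1$ by moves.
\end{lemma}
\begin{proof}
Let $\phi:W(K_1,K_1)\to W(K_1,K_2)$ be an isomorphism. By Lemma 6.1, applied to both groups, $\phi(F_1)$ and $\phi(F_2)$ are the stabilizers of vertices in the orbits of $p_1$ and $p_2$, in some order. Both contain $\phi\gp{K_1}$, which has order $2^k$. So Lemma 6.2 applies.

Conversely, suppose a move by $\rho$ takes $K$ to $K'$, say by replacing $e_\rho$ with $e'_\rho$. Put $J=\{e_\rho,x_\rho\}$. In $\Gamma(K_1,K)$, the set $\{y_2\}$ is a component of the complement of $J\cup J^\perp$. As $q$ is odd, twisting it replaces the edge $\{y_2,e_\rho\}$ by $\{y_2,x_\rho\}$. A second twist of $\{y_2\}$, along $\{x_\rho,e'_\rho\}$, produces $\Gamma(K_1,K')$.
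\end{proof}

The {\it sliding token problem} has as input a finite graph and two independent sets of the same size. It asks whether one set can be turned into the other by repeatedly replacing an element by an adjacent vertex, so that the set stays independent. This problem is PSPACE-complete by Hearn and Demaine \cite{HD}; for this formulation, see also \cite{BC} and \cite{KMM}.

\begin{theorem}
{\rm (The Complexity Theorem)}
The isomorphism problem for finitely generated Coxeter groups is {\rm PSPACE}-complete. For every odd $q\geq3$, it remains {\rm PSPACE}-complete for chordal systems whose matrices have off-diagonal entries in $\{2,q,\infty\}$. For $q=3$, the groups may also be required to be virtually free.
\end{theorem}
\begin{proof}
By Theorem 5.2, only hardness remains. Let $K_1,K_2$ be independent sets of size $k$ in a graph with vertex set $E$. After adding two isolated vertices, we have $k\leq|E|-2$. For each edge $\{e,e'\}$, introduce the rule $(e,e',Z)$, where $Z$ is the set of all other vertices adjacent to $e$ or $e'$ in the graph.

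An independent set $K$ containing $e$ contains no neighbor of $e$. Hence $(K-\{e\})\cup\{e'\}$ is independent if and only if $K$ misses $Z$. Thus the moves of the puzzle from an independent set are exactly the permitted slides. The diagrams $\Gamma(K_1,K_1)$ and $\Gamma(K_1,K_2)$ can be written down in polynomial time, and Lemma 6.3 completes the reduction.
\end{proof}

\section{The Dichotomy Theorem}

The construction in \S 6 uses the entries $2$, $\infty$, and an odd integer. We show that the problem reduces to graph isomorphism if any one of these is forbidden. The main case is that of diagrams with no label 2, the class studied by M\"uhlherr and Weidmann \cite{MW}. We treat it with a variant of decomposition by clique separators \cite{Ta}.

Let $G$ be a finite nonempty graph with colored edges, where some of the colors are called {\it odd}. Given an odd edge $J$ and a union $L$ of components of $G-J$, a {\it flip} interchanges the ends of $J$ in all edges from $L$ to $J$. A {\it joint} is the empty set, a single vertex, or an odd edge. A nonempty set $X$ of vertices is {\it prime} if $X-Q$ is connected or empty for every joint $Q$. An {\it atom} is a maximal prime set.

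We use two simple facts. First, a prime set that meets a component $L$ of the complement of a joint $Q$ lies in $L\cup Q$. Second, edges and chordless cycles are prime. So if $L$ is connected and $N(L)$ is a nonempty joint, then $N(L)$ lies in a prime subset of $L\cup N(L)$ that meets $L$.

\begin{lemma}
If $G$ is not prime, there are an atom $X$ and a joint $Q\subsetneq X$ such that $X-Q$ is connected, $N(X-Q)=Q$, and the other atoms of $G$ are exactly the atoms of $G_0=G-(X-Q)$. Moreover, for any $G$, the atoms can be computed in polynomial time, and $N(L)$ is a joint whenever $L$ is a component of the complement of an atom.
\end{lemma}
\begin{proof}
Consider pairs $(Q,L)$, where $Q$ is a joint and $L$ is one of at least two components of $G-Q$ with neighbor set $Q$. A disconnecting joint of least size gives such a pair. Choose a pair with $|L|$ least, and put $X=L\cup Q$.

Suppose some joint $Q_1\subset X$ disconnects $X$, and choose one of least size. All components of $X-Q_1$ have neighbor set $Q_1$ in $X$, and one of them, $L_1$, misses $Q$. Then $L_1\subset L$, and $(Q_1,L_1)$ is one of our pairs. So $L_1=L$ and $Q_1=Q$. But $Q$ does not disconnect $X$. Hence $X$ is prime.

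Every prime set meeting $L$ lies in $X$. So $X$ is an atom, and the other atoms of $G$ are atoms of $G_0$. An atom of $G_0$ that is not an atom of $G$ would lie in $Q$. This is impossible by the second fact, applied to another component with neighbor set $Q$. There are polynomially many pairs, so repeating the construction lists the atoms in polynomial time.

The last assertion follows by induction on the number of atoms. It is clear for $X$. Let $Y$ be an atom of $G_0$. If $Q\subset Y$, then $L$ is a new component of $G-Y$, with neighbor set $Q$. Otherwise $L$ is added to the component of $G_0-Y$ containing $Q-Y$, and this adds no neighbors in $Y$.
\end{proof}

Let ${\cal A}(G)$ be the disjoint union of the colored subgraphs induced by the atoms, equipped with two equivalence relations. Two edges are related if they are copies of the same edge of $G$. Two vertices are related if their images in $G$ are equal or joined by a path of odd edges.

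\begin{lemma}
A graph $G'$ can be transformed by flips into a graph isomorphic to $G$ if and only if ${\cal A}(G')\cong{\cal A}(G)$.
\end{lemma}
\begin{proof}
A flip of $L$ along $J$ carries the atoms meeting $L$ to atoms by interchanging the ends of $J$, and leaves the other atoms unchanged. It preserves both relations, since $J$ is odd. Thus a flip induces an isomorphism of the structures ${\cal A}$.

Conversely, identify ${\cal A}(G')$ with ${\cal A}(G)$, and carry this identification through flips. We show by induction on the number of atoms that $G'$ can be flipped until the identification is induced by an isomorphism of graphs. This is clear for one atom. Otherwise, take $X,Q,G_0$ as in Lemma 7.1, and regard $X$ also as an atom of $G'$.

Let $L$ be a component of $G'-X$ with $N(L)\neq\emptyset$. Then $N(L)$ is a joint and lies in an atom other than $X$. If $N(L)$ is an edge, the edge relation shows that $N(L)=Q$. If $N(L)=\{v\}$, the vertex relation shows that in $G$ the vertex $v$ is joined to another atom by an odd path, possibly of length zero. So $v$ is joined to $Q$ by an odd path in $X$. Flip $L$ along the successive edges of this path. After doing so for every $L$, we have $N(X-Q)=Q$ in $G'$.

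If $Q\neq\emptyset$, then $Q$ now lies in an atom of $G'$ other than $X$. For an edge this follows from the edge relation. For a vertex, the vertex relation shows that $X$ is not a component of $G'$, so $N(L)=Q$ for some $L$. As in Lemma 7.1, the atoms of $G_0'=G'-(X-Q)$ are therefore the atoms of $G'$ other than $X$. Since $Q$ is a joint, an odd path with ends outside $X-Q$ can be rerouted to avoid $X-Q$, in either graph. Hence ${\cal A}(G_0')={\cal A}(G_0)$.

By induction, we can flip $G_0'$ to $G_0$. Each flip, along $J$ say, extends to $G'$: the set $X-Q$ goes with the component containing $Q-J$, and is left alone if $Q\subset J$. We obtain $G_0$ with $X$ attached along a joint. If $Q$ is an edge, the edge relation shows that $X$ is attached along the correct edge, and at most one flip of $X-Q$ corrects the orientation. If $Q$ is a vertex, the point of attachment is joined to the correct vertex by an odd path in $G_0$, and we flip $X-Q$ along that path. If $Q$ is empty, nothing remains to be done.
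\end{proof}

\begin{theorem}
{\rm (The Dichotomy Theorem)}
Let $\Lambda\subset\{2,3,\ldots\}\cup\{\infty\}$ have at least two elements. Consider the isomorphism problem restricted to Coxeter matrices with all off-diagonal entries in $\Lambda$. If $\Lambda$ contains $2$, $\infty$, and an odd integer, the problem is {\rm PSPACE}-complete. Otherwise it is polynomial time equivalent to graph isomorphism.
\end{theorem}
\begin{proof}
The first assertion follows from Theorem 6.4. Isomorphism of colored relational structures of bounded arity reduces to graph isomorphism \cite{Mil}. For the upper bound in the second assertion, it therefore suffices to compute such a structure that is a complete invariant of the group.

If $\Lambda$ contains no odd integer, the diagram itself will do. Indeed, by a theorem of Bahls \cite{Ba}, two diagrams with only even labels that present isomorphic groups are isomorphic; see also \cite{Mih}.

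If $\infty\notin\Lambda$, then the diagram is complete, and so are its blow-ups. Neither kind of twist changes the isomorphism type of a complete diagram. By Theorem 5.1, an expanded diagram is a complete invariant.

Suppose $2\notin\Lambda$. Call a vertex a {\it marker} on an edge $J$ if $J$ has odd label, the vertex commutes with both ends of $J$, and it has no other neighbors. Consider the class of diagrams in which every edge labeled 2 ends at a marker. In such a diagram no triangle has exactly one label 2, so irreducible spherical sets have at most two elements. A blow-up at $a$ therefore has $B=\{a,b\}$. Here $b$ is the only neighbor of $a$, since any other would be a marker on the even edge $B$. The blow-up replaces $B$ by an odd edge with a marker. Hence our expanded diagrams lie in this class.

Delete the markers, and color each remaining edge by its label and its number of markers. Call the color odd if the label is odd. The resulting colored graph $G$ determines the diagram. Cross-eyed twists have no effect, and an elementary twist has an effect only if $J$ is an odd edge. In that case $J^\perp$ consists of the markers on $J$, and every other marker stays with its edge. So elementary twists correspond to flips of $G$. By Theorem 5.1 and Lemmas 7.1 and 7.2, ${\cal A}(G)$ is a complete invariant that can be computed in polynomial time.

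It remains to reduce graph isomorphism to our problem. If $\Lambda=\{2,\infty\}$, label all edges of the graphs 2 and apply the theorem of Bahls. Otherwise $\Lambda$ contains a finite $a\geq3$ and some $b\neq a$. Add to each graph three new vertices adjacent to each other and to all old vertices. This does not affect whether the graphs are isomorphic. Put $m(s,t)=a$ on edges and $m(s,t)=b$ on nonedges.

The new vertices form an irreducible simplex that is not spherical, and each is joined to every other vertex by an edge labeled $a$. So there are no blow-ups and no deformable edges. If $J$ is irreducible and spherical, then $\Gamma-(J\cup J^\perp)$ contains a new vertex and is connected. By Theorem 5.1, the groups are isomorphic if and only if the graphs are.
\end{proof}

In the second case of Theorem 7.3, the problem can thus be solved in quasipolynomial time by Babai's theorem \cite{Bab}.

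\section{Exponentially Long Sequences of Twists}

We conclude with two lower bounds that do not depend on any hypothesis about complexity classes. They come from the classical Chinese rings puzzle.

Let $n\geq1$ and $E=\{e_i,e_i',f_i:1\leq i\leq n\}$. Take the $n$ rules $(e_i,e_i',Z_i)$, where $Z_1=\{f_1\}$ and
$$Z_i=\{f_i,e_{i-1}\}\cup\{e_j':j\leq i-2\}\quad\hbox{for } i\geq2.$$
A {\it state} is a set consisting of one element of each pair $\{e_i,e_i'\}$. The states and moves form a path of length $2^n-1$ from
$$K_1=\{e_1,\ldots,e_n\}\quad\hbox{to}\quad K_2=\{e_1,\ldots,e_{n-1},e_n'\}.$$
Indeed, by induction the first $n-1$ rules give two copies of the path for $n-1$, and the last rule gives a single edge joining their terminal states. Take $q=3$, and write $x_i$ for the vertex of the $i$th rule.

\begin{theorem}
The chordal diagrams $\Gamma(K_1,K_1)$ and $\Gamma(K_1,K_2)$ have $4n+2$ vertices and present isomorphic virtually free groups. Moreover:
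\begin{enumerate}
\item At least $2^{n-1}$ elementary twists are needed to transform $\Gamma(K_1,K_2)$ into a diagram isomorphic to $\Gamma(K_1,K_1)$.
\item Every isomorphism $W(K_1,K_1)\to W(K_1,K_2)$ maps some Coxeter generator to an element of length at least $2^n$.
\end{enumerate}
\end{theorem}
\begin{proof}
The groups are isomorphic by Lemma 6.3.

(1) For each edge of the path given by the $i$th rule, identify its midpoint with the set obtained from either end by replacing $e_i$ or $e_i'$ with $x_i$. Call the states and midpoints {\it positions}. Define $\Gamma(K,K')$ for positions $K,K'$ by joining $y_1$ to $K$ and $y_2$ to $K'$ as before.

An elementary twist can change $\Gamma(K,K')$ only if $J$ is $\{e_i,x_i\}$, $\{x_i,e_i'\}$, or $\{e_i,x_i,e_i'\}$ for some $i$. The vertex $f_i$ lies outside $J\cup J^\perp$ and is adjacent to all other vertices except $x_i,y_1,y_2$. After passing to the complementary union of components if necessary, we may assume that the twisted set $L$ lies in $\{y_1,y_2\}$.

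If $y_1\in L$, then $K\subset J\cup J^\perp$. So $K$ misses $Z_i$ and contains no $x_j$ with $j\neq i$. Hence $K$ lies on an edge of the path given by the $i$th rule, and the twist moves it to a position on the same edge. The same applies to $y_2$. Thus, up to isomorphism, a twist produces a diagram of the same form and changes the distance between the two positions by at most 2.

The vertices $y_1,y_2$ are the only vertices of degree $n$ that meet no edge labeled 3. So $\Gamma(K,K')\cong\Gamma(K_1,K_1)$ forces $K=K'$. As the initial distance is $2^n-1$, at least $2^{n-1}$ twists are needed.

(2) Suppose an isomorphism $\phi$ maps every generator to an element of length at most $l$. Let $T$ be the tree for $W(K_1,K_2)$ from \S 6. Each generator of that group moves $o$ a distance at most 2. Hence, for every generator $s$ of $W(K_1,K_1)$, the fixed subtree of the involution $\phi(s)$ meets the ball of radius $l$ about $o$. By the Helly property for subtrees, the unique fixed vertices of $\phi(F_1)$ and $\phi(F_2)$ lie in this ball. Both are fixed by $\phi\gp{K_1}$, so their distance is at least $2(2^n-1)+2$ by Lemmas 6.1 and 6.2. Therefore $l\geq2^n$.
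\end{proof}

\end{document}
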